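\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ddiv}{div}

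\begin{document}

\title[Cluster type varieties in families]{Cluster type varieties in families with nef anti-log canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Moraga proved that the cluster type locus of a family of $\qq$-factorial terminal Fano varieties is constructible, and they asked whether the restriction on the singularities is needed. We remove this restriction, and we also weaken the Fano hypothesis. The locus is constructible in every family of Fano type varieties, and in every family of klt varieties with nef anticanonical divisor. The proof shows that, under a nefness assumption, cluster type pairs remain of cluster type under small equisingular deformations. On klt Fano varieties of any dimension, the cluster type property is constant in equisingular families of pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
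\tableofcontents

\section{Introduction}

A normal projective variety is of \emph{cluster type} if it contains an algebraic torus, up to a subset of codimension at least two in the torus, and the invariant volume form of the torus has no zeros on the variety. The notion is due to Enwright, Figueroa, and Moraga \cite{EFM24}. Given a family $\cX\to T$ of normal projective varieties over $\cc$, we study the locus
\[
T_{\rm cluster}:=\{\text{closed } t\in T\mid \cX_t \text{ is of cluster type}\}.
\]
Toric varieties are of cluster type, and cluster type varieties are rational. The toric locus of a family is always constructible \cite{JM24}. The rational locus can fail to be constructible, even for smooth Fano fourfolds \cite{HPT18}.

Ji and Moraga proved that $T_{\rm cluster}$ is constructible when the fibers are $\qq$-factorial terminal Fano varieties \cite[Theorem 1.2]{JM24}. The case of klt Fano varieties is the last question of their paper, and it is posed again in \cite[Problem 9.2]{Mor26}. Our main theorem settles this case. It also applies to varieties whose anticanonical divisor is not big.

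\begin{theorem}\label{thm:main}
Let $\cX\to T$ be a family of normal projective varieties over $\cc$. Assume that one of the following holds:
\begin{enumerate}
\item every closed fiber is of Fano type;
\item every closed fiber is klt and has nef anticanonical divisor; or
\item every closed fiber admits a boundary that makes it a klt log Calabi--Yau pair.
\end{enumerate}
Then $T_{\rm cluster}$ is constructible.
\end{theorem}

No $\qq$-factoriality is assumed, and in cases (1) and (3) the fibers need not be $\qq$-Gorenstein. In a Fano type family, the cones of divisors become constant after a dominant base change \cite{HX15,CLZ25}. This fails in case (2). For instance, in the family of blow-ups of $\pp^2$ at nine points on a nodal cubic, the nef cone jumps along infinitely many divisors of the base.

We deduce Theorem~\ref{thm:main} from a statement about pairs. The terms in it are defined in Section~\ref{sec:prelim}.

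\begin{theorem}\label{thm:pairs}
Let $(\cX,\Delta)\to T$ be a family of klt pairs over a smooth variety such that $-(K_{\cX_t}+\Delta_t)$ is nef for every closed $t\in T$. Let $\cB$ be an anticanonical boundary on $\cX\to T$, and assume that $(\cX,\Delta+\cB)$ has a simultaneous log resolution. Then
\[
\{\text{closed } t\in T\mid (\cX_t,\cB_t)\text{ is of cluster type}\}
\]
is open. If $\Delta=0$ and the fibers are Fano varieties, then either all log fibers $(\cX_t,\cB_t)$ are of cluster type or none is.
\end{theorem}

The closest earlier result is due to Moraga and Oda \cite[Theorem 1.1]{MO26}. They prove constancy for pairs on terminal Fano threefolds, assuming constant class groups and a simultaneous $\qq$-factorial dlt modification. Theorem~\ref{thm:pairs} uses a different equisingularity condition, and it allows klt fibers of any dimension. Degenerations of cluster type pairs that are terminal away from the boundary were studied by Moraga and Z\'u\~niga \cite[Theorem 1.2]{MZ25}.

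Together with Birkar's boundedness theorem \cite{Bir21}, Theorem~\ref{thm:main} extends \cite[Corollary 1.3]{JM24} from smooth to $\epsilon$-lc Fano varieties.

\begin{corollary}\label{cor:bab}
Fix a positive integer $n$ and a real number $\epsilon>0$. There are finitely many families of varieties whose closed fibers are, up to isomorphism, exactly the $n$-dimensional $\epsilon$-lc Fano varieties of cluster type.
\end{corollary}

Theorem~\ref{thm:pairs} has no analogue for varieties without a chosen boundary: $T_{\rm cluster}$ need not be open in a smooth family of Fano varieties (Example~\ref{ex:not-open}). We do not know whether $T_{\rm cluster}$ is constructible in arbitrary families (Question~\ref{q:general}).

\subsection{Outline}
A cluster type structure is a birational map to $\pp^n$, and we deform it by lifting the $n+1$ sections that define the map. Section~\ref{sec:prelim} contains a criterion that recognizes such maps by counting sections. In Section~\ref{sec:lifting}, we lift sections of big movable divisors from a terminal fiber with nef anti-log canonical divisor. The point is that the divisor is not known in advance to be effective on the total space. In Section~\ref{sec:pairs}, we deform and specialize cluster type pairs over a curve. The main theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains two examples and a question.

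We take two ideas from \cite{JM24}. One is to reduce from varieties to pairs by parametrizing boundaries. The other is to average the cluster type boundary with a klt boundary and pass to a terminal model. In our setting this model has exceptional divisors that are not log canonical places. We must show that they stay out of the deformed torus, and Lemma~\ref{lem:criterion} does this.

\section{Preliminaries}\label{sec:prelim}

We work over $\cc$, except when we consider generic fibers. Varieties are irreducible and quasi-projective, and points of a base are closed unless they are called generic. An open subset is \emph{big} if its complement has codimension at least two. The toric boundary of $\pp^n$ is denoted by $\Sigma$.

\subsection{Singularities of pairs}
We follow \cite{KM98}, and we write $a_E(X,\Delta)$ for the log discrepancy. A pair is \emph{terminal} if it is klt and $a_E>1$ for every exceptional divisor $E$. A projective pair $(X,\Delta)$ is \emph{log Calabi--Yau} if it is lc and $K_X+\Delta\sim_\qq0$. Fano varieties are klt. A variety $X$ is of \emph{Fano type} if $-(K_X+\Delta)$ is ample for some projective klt pair $(X,\Delta)$. A $\qq$-divisor is \emph{movable} if the linear system of some positive multiple is nonempty and has no fixed divisor. We write $\Theta=\Theta^+-\Theta^-$ for the decomposition of a divisor into its positive and negative parts.

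Every divisor over a variety is reached by blowing up its center finitely many times \cite[Lemma 2.45]{KM98}. It follows that $(Y,\Gamma)$ is terminal if $Y$ is smooth and $\Gamma\geq0$ has multiplicity less than $1$ at every point. Indeed, blowing up a smooth center of codimension at least two gives an exceptional divisor with negative coefficient, and over the generic point of the center the strict transform of $\Gamma$ still has multiplicity less than $1$.

\begin{lemma}\label{lem:uniform}
Let $(X,\Delta)$ be a projective terminal pair of dimension $n$.
\begin{enumerate}
\item Let $L_1,L_2$ be $\qq$-Cartier $\qq$-divisors. There is a rational number $\epsilon\in(0,1)$ such that $(X,\Delta+\epsilon N)$ is terminal for every effective $\qq$-Cartier $\qq$-divisor $N$ that is numerically equivalent to a convex combination of $L_1$ and $L_2$.
\item For $k\gg0$, the pair $(X,\Delta+\frac1kM)$ is terminal whenever $M$ is a general member of a base point free linear system.
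\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 2.36]{KM98}, there is a log resolution $\mu\colon Y\to X$, with $K_Y+\Theta=\mu^*(K_X+\Delta)$, such that the components of $\Theta^+$ are disjoint. Every exceptional divisor is a component of $\Theta^-$. Choose $\gamma\in(0,1)$ smaller than every coefficient of $\Theta^-$, and such that every coefficient of $\Theta^+$ is less than $1-\gamma$. If $N'\geq0$ and $\mu^*N'$ has multiplicity at most $\gamma$ everywhere, then $(X,\Delta+N')$ is terminal by the remark above.

For (1), let $A$ be very ample on $Y$. The multiplicity of $\mu^*N$ at any point is at most $\mu^*N\cdot A^{n-1}$, which is bounded independently of $N$. For (2), the divisor $\mu^*M$ is smooth by Bertini's theorem.
\end{proof}

\subsection{Cluster type pairs}
In this subsection, $X$ is a normal, geometrically integral, projective variety of dimension $n\geq1$ over a field of characteristic zero. A prime divisor over $X$ \emph{appears} on $X$ if its center is a divisor. For nonzero rational functions $x=(x_1,\dots,x_n)$, put
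\[
\varphi_x=[1:x_1:\dots:x_n]\colon X\dashrightarrow\pp^n,\qquad
\omega_x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]

\begin{definition}\label{def:chart}
Let $B$ be an effective divisor on $X$. We call $x$ a \emph{chart} of $(X,B)$ if $\varphi_x$ is birational, $\ddiv(\omega_x)=-B$, and every prime divisor of $\Gm^n\subset\pp^n$ appears on $X$. The pair $(X,B)$ is of \emph{cluster type} if it has a chart. The variety $X$ is of \emph{cluster type} if $(X,B)$ is so for some $B$.
\end{definition}

For birational $\varphi_x$, the equality $\ddiv(\omega_x)=-B$ says that $\varphi_x$ is crepant from $(X,B)$ to $(\pp^n,\Sigma)$. So this is the definition used in \cite{EFM24,JM24}. For a chart we have
\[
a_E(X,B)=1+\ord_E(\omega_x)=a_E(\pp^n,\Sigma).
\]
In particular, $(X,B)$ is lc. The coordinate hyperplanes are lc places, and the prime divisors of $\Gm^n$ are not.

\begin{lemma}\label{lem:criterion}
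Assume that $X$ is $\qq$-factorial. Let $H$ be a Weil divisor with algebraically independent sections $s_0,\dots,s_n$, and let $G$ be an effective $\qq$-divisor. Assume that
\[
h^0(X,m(H+G))\leq\binom{m+n}{n}
\]
for all sufficiently divisible $m$. Then $\varphi=[s_0:\dots:s_n]$ is birational. Moreover, every prime divisor of $\pp^n$ appears on $X$ and is not a component of $G$.
\end{lemma}

\begin{proof}
For sufficiently divisible $m$, the forms of degree $m$ in the $s_i$ exhaust $H^0(X,m(H+G))$, and hence also $H^0(X,mH)$. So $H$ is big, and the map given by $|mH|$ is $\varphi$ followed by a Veronese embedding. Thus $\varphi$ is birational.

Suppose that a prime divisor $P=\{g=0\}$ of degree $d$ violates the second claim. Let $Q_1,\dots,Q_r$ be the prime divisors of $X$ whose centers on $\pp^n$ are proper subsets of $P$. There are finitely many, since $g(s)$ vanishes on each. Take a form that vanishes on these centers but not on $P$, raise it to a high power, and multiply by a power of a general linear form. This gives a form $h$ of degree $m+d$, with $m$ as divisible as we wish, such that $g\nmid h$ and
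\[
\ord_{Q_j}h(s)\geq\ord_{Q_j}g(s)\qquad\text{for all } j.
\]

Consider the rational section $\sigma=h(s)/g(s)$ of $mH$. Let $Q$ be a prime divisor of $X$, and choose $s_i$ of minimal order along $Q$. Then
\[
\sigma=s_i^m\,\frac{h(s/s_i)}{g(s/s_i)}.
\]
If the center of $Q$ is not contained in $P$, the denominator is a unit along $Q$, so $\sigma$ is regular there. It is regular along each $Q_j$ by construction. In the remaining case, $Q$ is the strict transform of $P$. Then $\sigma$ has at most a simple pole along $Q$, and $Q$ is a component of $G$ by our supposition. Hence $\sigma\in H^0(X,m(H+G))$. This is impossible, because $h/g$ is not a polynomial.
\end{proof}

\subsection{Families}
A \emph{family of varieties} is a flat projective morphism $\cX\to T$ to a variety, with normal connected fibers of dimension $n\geq1$. We write $\eta$ for the generic point of $T$.

Assume that $T$ is smooth. Then $\cX$ is normal, and it is smooth along a big open subset of every fiber. So a Weil divisor $L$ on $\cX$ restricts to a divisor class $L_t$ on $\cX_t$, and to an actual divisor if its support does not contain $\cX_t$.

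\begin{definition}\label{def:families}
Let $\cX\to T$ be a family of varieties over a smooth base.
\begin{enumerate}
\item We call $(\cX,\Delta)\to T$ a \emph{family of pairs} if $\Delta$ is an effective $\qq$-divisor containing no fiber and $K_{\cX/T}+\Delta$ is $\qq$-Cartier. It is a family of klt (resp.\ terminal) pairs if every $(\cX_t,\Delta_t)$ is klt (resp.\ terminal).
\item An \emph{anticanonical boundary} is an effective Weil divisor $\cB$ containing no fiber such that, locally over $T$, we have $\cB=-\ddiv(\omega)$ for a rational relative $n$-form $\omega$.
\item Let $\Gamma$ be an effective $\qq$-divisor on $\cX$. A \emph{simultaneous log resolution} of $(\cX,\Gamma)$ is a projective birational morphism $\pi\colon\cY\to\cX$ with the following properties. The set $D=\Ex(\pi)\cup\pi^{-1}(\supp\Gamma)$ is an snc divisor, $\cY$ and all strata of $D$ are smooth over $T$, and $-E$ is $\pi$-ample for some effective $\pi$-exceptional divisor $E$.
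\end{enumerate}
\end{definition}

These notions are stable under base change to smooth varieties. A simultaneous log resolution exists over a dense open subset of $T$, by Hironaka's theorem and generic smoothness. Blowing up a stratum of $D$ gives another one. We have $\Ex(\pi_t)=\Ex(\pi)\cap\cY_t$, since each exceptional locus is the union of the positive-dimensional fibers. For a family of pairs whose boundary is supported in $\Gamma$, the log pullback to $\cY$ is supported on $D$, and it restricts to the log pullback on every fiber.

A family, together with finitely many divisors on it, is defined over a countable algebraically closed field $k\subset\cc$. We call $t\in T$ \emph{very general} if it lies over the generic point of the model $T_k$ of $T$. The other points lie in a countable union of proper closed subsets. For very general $t$, the fields $\cc$ and $\overline{\cc(T)}$ are algebraically closed extensions of $k(T_k)$ of the same transcendence degree. So an isomorphism between them identifies the fiber over $t$, with its divisors, with the geometric generic fiber.

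\begin{lemma}\label{lem:spread}
Let $\cB$ be an anticanonical boundary on $\cX\to T$. The following are equivalent:
\begin{enumerate}
\item $(\cX_t,\cB_t)$ is of cluster type for some very general $t$;
\item $(\cX_\eta,\cB_\eta)$ has a chart over a finite extension of $\cc(T)$;
\item $(\cX_t,\cB_t)$ is of cluster type for all $t$ in a dense open subset.
\end{enumerate}
\end{lemma}

\begin{proof}
The identification above shows that (1) implies (2), and (3) clearly implies (1). Assume (2). After an \'etale base change, we have an open immersion of a big open subset of $\mathbb G_{m,\eta}^n$ into $\cX_\eta$, and $\omega_x=c\,\omega$ with $c\in\cc(T)^*$. Over a dense open subset of $T$, the immersion extends, its domain is big in every fiber, and $c$ is a unit. This gives (3).
\end{proof}

\section{Movable divisors in families}\label{sec:lifting}

In this section, $C$ is a smooth affine curve and $0\in C$ is a point. We prove the following lifting result.

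\begin{proposition}\label{prop:lifting}
Let $(\cX,\Delta)\to C$ be a family of pairs with $\cX$ $\qq$-factorial. Assume that $(\cX_0,\Delta_0)$ is terminal and that $-(K_{\cX_0}+\Delta_0)$ is nef. Let $H$ be a Weil divisor on $\cX$ such that $H_0$ is big and movable. Then the restriction map
\[
H^0(\cX,H)\longrightarrow H^0(\cX_0,H_0)
\]
is surjective.
\end{proposition}

The image of a restriction map does not change when we shrink $C$ around $0$. We do so freely, and we assume that $\cX_0\sim0$. We begin with the case of an adjoint divisor. The argument is the usual comparison between a minimal model program and its restriction to a terminal fiber; compare \cite{dFH11,HMX13,MZ25}.

\begin{lemma}\label{lem:adjoint}
Let $(\cX,\Gamma)\to C$ be a family of pairs with $\cX$ $\qq$-factorial and $(\cX_0,\Gamma_0)$ terminal. Let $L$ be a Weil divisor with $K_\cX+\Gamma\sim_\qq cL$, where $0<c<1$. Assume that $\Gamma$ and $L$ are big over $C$, and that $L_0$ is movable. Then $H^0(\cX,L)\to H^0(\cX_0,L_0)$ is surjective.
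\end{lemma}

\begin{proof}
By inversion of adjunction \cite[Theorem 5.50]{KM98}, we may assume that $(\cX,\Gamma+\cX_0)$ is plt. Run a $(K_\cX+\Gamma)$-MMP with scaling over $C$. It ends with a minimal model \cite[Corollary 1.4.2]{BCHM10}. We claim that every step induces an isomorphism in codimension one between normal central fibers, and that the central log fiber stays terminal. Movability is then preserved as well, so it is enough to treat the first step $\cX\dashrightarrow\cX^+$.

A contracted curve in $\cX_0$ is $L_0$-negative, so it lies in the stable base locus of $L_0$. Hence the step is an isomorphism along a big open subset of $\cX_0$. It is also a step of the MMP for $K_\cX+\Gamma+\cX_0$. So $(\cX^+,\Gamma^+ +\cX^+_0)$ is plt, where $\Gamma^+$ here denotes the transform of $\Gamma$, and $\cX_0^+$ is normal \cite[Proposition 5.51]{KM98}.

On a common resolution with projections $p$ and $q$, the divisor
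\[
p^*(K_\cX+\Gamma)-q^*(K_{\cX^+}+\Gamma^+)
\]
is effective and does not contain the strict transform of $\cX_0$. Restricting to this strict transform gives
\[
a_Q(\cX_0^+,\Gamma_0^+)\geq a_Q(\cX_0,\Gamma_0)
\]
for every divisor $Q$ over $\cX_0$. If $Q$ is exceptional over $\cX_0$, the right side exceeds $1$. Since $\Gamma_0^+$ is effective, $Q$ does not appear on $\cX_0^+$. So the two fibers are isomorphic in codimension one, and the inequality shows that $(\cX_0^+,\Gamma_0^+)$ is terminal. This proves the claim.

The argument also shows that no contracted divisor meets the central fiber. After shrinking $C$, the MMP therefore changes neither $H^0(\cX,L)$ nor $H^0(\cX_0,L_0)$. So we may assume that $L$ is nef and big over $C$. We have
\[
L-\cX_0-(K_\cX+\Gamma)\sim_\qq(1-c)L.
\]
Kawamata--Viehweg vanishing for $\qq$-Cartier Weil divisors \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM87} gives $H^1(\cX,\cO_\cX(L-\cX_0))=0$. Finally, $\cO_\cX(L)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Its restriction to $\cX_0$ is therefore reflexive, so it equals $\cO_{\cX_0}(L_0)$.
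\end{proof}

To apply the lemma to $H$, we need to know that $H$ is big over $C$. We prove this by a continuity argument.

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
Choose an ample Cartier divisor $A$ such that $H+A$ is ample. Put
\[
P_\lambda=H+\lambda A,\qquad \lambda_*=\inf\{\lambda\in\mathbb R\mid P_\lambda\text{ is big over }C\}<1.
\]
Let $\epsilon$ be given by Lemma~\ref{lem:uniform}(1) for $(\cX_0,\Delta_0)$ and the restrictions of $P_{-1}$ and $P_1$. We claim that
\begin{equation}\label{eq:lift}
H^0(\cX,mP_\lambda)\longrightarrow H^0(\cX_0,mP_\lambda|_{\cX_0})
\end{equation}
is surjective for every rational $\lambda\in[0,1]$ with $\lambda>\lambda_*$, and every positive integer $m$ with $m\lambda\in\mathbb Z$.

Choose a rational $\lambda'$ with $\max\{\lambda_*,-1\}<\lambda'<\lambda$. There is an effective divisor $N\sim_\qq P_{\lambda'}$. Since $\cX_0\sim0$, we may assume that $N$ does not contain $\cX_0$. By the choice of $\epsilon$, the pair $(\cX_0,\Delta_0+\epsilon N_0)$ is terminal. The divisor
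\[
M=-(K_\cX+\Delta)+\epsilon(\lambda-\lambda')A
\]
is ample on $\cX_0$, so it is ample after shrinking $C$. Let $M'\in|kM|$ be general, with $k$ large and divisible, and put $\Gamma=\Delta+\epsilon N+\frac1kM'$. Then $\Gamma$ is big over $C$, the pair $(\cX_0,\Gamma_0)$ is terminal by Lemma~\ref{lem:uniform}(2), and
\[
K_\cX+\Gamma\sim_\qq\epsilon P_\lambda.
\]
The divisor $P_\lambda|_{\cX_0}$ is movable because $\lambda\geq0$. So the claim follows from Lemma~\ref{lem:adjoint}, with $L=mP_\lambda$ and $c=\epsilon/m$.

Suppose that $\lambda_*\geq0$. For rational $\lambda\in(\lambda_*,1]$, the surjectivity of \eqref{eq:lift} gives
\[
\vol(P_\lambda|_{\cX_\eta})\geq\vol(P_\lambda|_{\cX_0})\geq\vol(H_0)>0.
\]
The volume is continuous, so $P_{\lambda_*}$ is big over $C$. This contradicts the openness of the big cone. Hence $\lambda_*<0$, and we may take $\lambda=0$ and $m=1$ in \eqref{eq:lift}.
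\end{proof}

\section{Cluster type pairs over a curve}\label{sec:pairs}

In this section, $C$ is a smooth curve. We prove that the cluster type property deforms (Theorem~\ref{thm:deform}), and that it specializes on Fano varieties (Theorem~\ref{thm:specialize}). First, we construct the model to which Proposition~\ref{prop:lifting} will be applied.

\begin{lemma}\label{lem:terminal-model}
Let $(\cX,\Delta)\to C$ be a family of klt pairs. Let $\pi\colon\cY\to\cX$ be a simultaneous log resolution of $(\cX,\Gamma)$, where $\supp\Delta\subseteq\supp\Gamma$, and write $K_\cY+\Theta=\pi^*(K_\cX+\Delta)$.
\begin{enumerate}
\item After blowing up strata of $D$, the components of $\Theta^+$ are disjoint.
\item Assume that they are disjoint, and put $\cV=\cY\setminus\supp\Theta^-$. Then there is a family of terminal pairs $(\cZ,\Delta_\cZ)\to C$, with $\cZ$ $\qq$-factorial, and a crepant projective birational morphism $(\cZ,\Delta_\cZ)\to(\cX,\Delta)$. The induced map embeds $\cV$ as a big open subset of $\cZ$, and $\cV_t$ is big in $\cZ_t$ for every $t$.
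\end{enumerate}
\end{lemma}

\begin{proof}
All coefficients of $\Theta$ are less than $1$. Among the pairs of intersecting components of $\Theta^+$, choose one whose coefficients $a,b$ have the largest sum, and blow up the intersection. The new coefficient is $a+b-1<\min\{a,b\}$, so every new intersecting pair has a smaller sum. The denominators are bounded, so this process stops. This proves (1).

For (2), run a $(K_\cY+\Theta^+)$-MMP with scaling over $\cX$ \cite[Corollary 1.4.2]{BCHM10}. Let $\cZ$ be its output, and let $\Delta_\cZ$ be the pushforward of $\Theta^+$. Over $\cX$ we have $K_\cY+\Theta^+\equiv\Theta^-$, and $\Theta^-$ is exceptional. So every step is an isomorphism on $\cV$, and the negativity lemma shows that all of $\Theta^-$ is contracted. Thus $\cV$ is big in $\cZ$, and $(\cZ,\Delta_\cZ)$ is crepant over $(\cX,\Delta)$.

The only lc place of $(\cY,\Theta+\cY_t)$ is $\cY_t$, and no log discrepancy is negative. Hence $(\cZ,\Delta_\cZ+\cZ_t)$ is plt, and $\cZ_t$ is normal \cite[Proposition 5.51]{KM98}. By adjunction, $(\cZ_t,\Delta_{\cZ,t})$ and $(\cY_t,\Theta_t)$ are both log pullbacks of $(\cX_t,\Delta_t)$. The divisor $\Theta_t^+$ has multiplicity less than $1$ everywhere. So the divisors with log discrepancy at most $1$ are exactly the prime divisors of $\cV_t$. They all appear on $\cZ_t$, so $(\cZ_t,\Delta_{\cZ,t})$ is terminal. Conversely, every prime divisor of $\cZ_t$ has log discrepancy at most $1$, because $\Delta_{\cZ,t}$ is effective. So $\cV_t$ is big in $\cZ_t$.
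\end{proof}

\begin{theorem}\label{thm:deform}
Let $(\cX,\Delta)\to C$ be a family of klt pairs, and let $\cB$ be an anticanonical boundary such that $(\cX,\Delta+\cB)$ has a simultaneous log resolution. Let $0\in C$. Assume that $-(K_{\cX_0}+\Delta_0)$ is nef and that $(\cX_0,\cB_0)$ is of cluster type. Then $(\cX_\eta,\cB_\eta)$ has a chart over a finite extension of $\cc(C)$.
\end{theorem}

\begin{proof}
Let $\pi\colon\cY\to\cX$ and $D$ be as in Definition~\ref{def:families}(3). We replace $C$ by an affine \'etale neighborhood of $0$, so that $\cB=-\ddiv(\omega)$ and all strata of $D$ have connected fibers. The latter property is preserved by blow-ups of strata. Let $x$ be a chart of $(\cX_0,\cB_0)$.

\smallskip
\noindent\emph{Step 1: we construct a terminal model.}
The pair $(\cX_0,\cB_0)$ is lc, so the log pullback of $\cB$ to $\cY$ has coefficients at most $1$. Hence all log fibers of $(\cX,\cB)$ are lc, including the generic one.

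The coordinate hyperplanes of $\pp^n$ are lc places of $(\cX_0,\cB_0)$. So their centers on $\cY_0$ are strata of $D_0$, and each of these is the fiber of a stratum of $D$. We blow up these strata of $D$ and repeat. After finitely many blow-ups, there are components $S^0,\dots,S^n$ of $D$ whose fibers $S^0_0,\dots,S^n_0$ are the strict transforms of the coordinate hyperplanes.

Replace $\Delta$ by $(1-\delta)\cB+\delta\Delta$ for a small rational $\delta>0$. The log fibers remain klt, and $-(K_{\cX_0}+\Delta_0)$ remains nef. Each $S^i$ now has positive coefficient in the log pullback $\Theta$ of $\Delta$. By Lemma~\ref{lem:terminal-model}(1), we may assume that the components of $\Theta^+$ are disjoint.

On $\cY_0$, the map $\varphi_x$ is given by sections $\bar s_0,\dots,\bar s_n$ of a line bundle, with no common divisor of zeros. Since $\cY_0$ is smooth and rational, $H^1(\cO_{\cY_0})=H^2(\cO_{\cY_0})=0$. So the Picard scheme of $\cY/C$ is \'etale at every point over $0$. After passing to a further \'etale neighborhood, the line bundle extends to $\cY$.

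Now let $(\cZ,\Delta_\cZ)$ and $\cV$ be given by Lemma~\ref{lem:terminal-model}(2). The restriction of the line bundle to $\cV$ defines a Weil divisor $H$ on $\cZ$. Since $\cV_0$ is big in $\cZ_0$, the $\bar s_i$ are sections of $H_0$ with no common divisor of zeros. They define a birational map, so $H_0$ is movable and big.

Let $F$ be the sum of the prime divisors of $\cZ$ that are exceptional over $\cX$ and are not lc places of $(\cX,\cB)$. Restricting to $\cV_0$, we see that the components of $F_0$ are exceptional over $\cX_0$ and are not lc places of $(\cX_0,\cB_0)$. On the other hand, a prime divisor of $\pp^n$ either appears on $\cX_0$ or is one of the $S_0^i$. In both cases it appears on $\cZ_0$ and is not a component of $F_0$. Therefore the pushforward of $H_0+F_0$ to $\pp^n$ is the hyperplane class, and
\begin{equation}\label{eq:bound}
h^0(\cZ_0,m(H_0+F_0))\leq\binom{m+n}{n}\qquad\text{for all } m\geq 1.
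\end{equation}

\smallskip
\noindent\emph{Step 2: we deform the map.}
The divisor $-(K_{\cZ_0}+\Delta_{\cZ,0})$ is the pullback of a nef divisor. By Proposition~\ref{prop:lifting}, the $\bar s_i$ lift to sections $s_i\in H^0(\cZ,H)$. These are algebraically independent over $\cc(C)$, since a relation could be rescaled to have nonzero reduction at $0$.

The module $H^0(\cZ,m(H+F))$ is locally free over $C$, and its fiber at $0$ injects into $H^0(\cZ_0,m(H_0+F_0))$. So the bound \eqref{eq:bound} also holds on $\cZ_\eta$. By Lemma~\ref{lem:criterion}, the map
\[
\varphi=[s_0:\dots:s_n]\colon\cZ_\eta\dashrightarrow\pp^n_\eta
\]
is birational, and every prime divisor of $\pp^n_\eta$ appears on $\cZ_\eta$ and is not a component of $F_\eta$. By the definition of $F$, we obtain:
\begin{equation}\label{eq:dichotomy}
\begin{gathered}
\text{every prime divisor of $\pp^n_\eta$ appears on $\cX_\eta$}\\
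\text{or is an lc place of $(\cX_\eta,\cB_\eta)$.}
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Step 3: we identify the boundary.}
View $\omega$ as a rational form on $\pp^n_\eta$, and let $\Sigma'=-\ddiv(\omega)$ there. This divisor has degree $n+1$, and it is effective by \eqref{eq:dichotomy}.

The $s_j$ define a rational map $\Phi\colon\cZ\dashrightarrow\pp^n\times C$ over $C$. At the generic point of $S_0^i$, the variety $\cZ$ is smooth over $C$ and some $s_j$ does not vanish. So $\Phi$ is defined there. Its restriction to $\cZ_0$ is $\varphi_x$, which is a local isomorphism at that point. Hence $\Phi$ is \'etale at that point, and $\varphi$ does not contract $S^i_\eta$.

The images of $S^0_\eta,\dots,S^n_\eta$ are thus $n+1$ distinct components of $\Sigma'$. Comparing degrees, we see that they are hyperplanes and that $\Sigma'$ is their sum. The pair $(\pp^n_\eta,\Sigma')$ has the same log discrepancies as $(\cX_\eta,\cB_\eta)$, so it is lc. Hence the $n+1$ hyperplanes have no common point. After a linear change of coordinates we have $\Sigma'=\Sigma$, so $\omega$ is a scalar multiple of the standard form of the torus. The prime divisors of the torus are not lc places, so they appear on $\cX_\eta$ by \eqref{eq:dichotomy}. The new coordinates are the required chart.
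\end{proof}

For specialization we use the invariance of log plurigenera \cite[Theorem 1.8(1)]{HMX13} in the following form. Let $\cY\to C$ be smooth and projective, and let $(\cY,\Gamma)$ be a klt pair that is snc over $C$, with $\Gamma$ big over $C$. Then $h^0(\cY_t,m(K_{\cY_t}+\Gamma_t))$ is independent of $t$ whenever $m\Gamma$ is integral.

\begin{theorem}\label{thm:specialize}
Let $\cX\to C$ be a family of Fano varieties with $K_\cX$ $\qq$-Cartier. Let $\cB$ be an anticanonical boundary such that $(\cX,\cB)$ has a simultaneous log resolution. If $(\cX_\eta,\cB_\eta)$ has a chart over a finite extension of $\cc(C)$, then $(\cX_0,\cB_0)$ is of cluster type for every point $0\in C$.
\end{theorem}

\begin{proof}
After normalizing $C$ in the finite extension, we have a chart $x$ over $\cc(C)$. We shrink $C$ around $0$ so that it is affine, $\cB=-\ddiv(\omega)$, and there is an \'etale coordinate $z$ vanishing only at $0$. Let $\pi\colon\cY\to\cX$, $D$, and $E$ be as in Definition~\ref{def:families}(3). After blowing up strata, the coordinate hyperplanes appear on $\cY_\eta$.

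The generic log fiber is lc, so the log pullback of $\cB$ has the form $S-R$. Here $S$ is reduced, $R$ is effective and exceptional, and the two have no common component. Let $F$ be the sum of the $\pi$-exceptional prime divisors that are not in $S$. Then $\supp R\subseteq F$.

\smallskip
\noindent\emph{Step 1: we specialize the birational map.}
This is an instance of the specialization of logarithmic volume forms \cite{CKT23}, and we give a direct argument. Multiply each $x_i$ by a power of $z$ so that it is a unit at the generic point of $\cY_0$. We have $\omega_x=c\,\omega$ for some $c\in\cc(C)^*$. Consider the forms
\[
\Omega=\omega\wedge\frac{dz}{z},\qquad c\,\Omega=\omega_x\wedge\frac{dz}{z}.
\]
The first has simple poles along an snc divisor of $\cY$, and the second has simple poles along an snc divisor of $\pp^n\times C$. So both have at most a simple pole along every divisor over $\cY$. Since $\Omega$ has a pole along $\cY_0$, we get $\ord_0c\geq0$. Since $c\,\Omega$ has a pole along $\pp^n\times\{0\}$, we get $\ord_0c\leq0$.

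Thus $c$ is a unit at $0$, and $\cY_0$ is an lc place of
\[
(\pp^n\times C,\ \Sigma\times C+\pp^n\times\{0\}).
\]
Its center is a stratum, and it is not contained in $\Sigma\times C$ because the $x_i$ are units. So the center is $\pp^n\times\{0\}$. Hence the restrictions $\bar x_i=x_i|_{\cY_0}$ define a birational map to $\pp^n$, and $\ddiv(\omega_{\bar x})=-\cB_0$ on $\cX_0$.

\smallskip
\noindent\emph{Step 2: we show that no divisor of the torus is contracted.}
Let $H$ be the smallest effective divisor on $\cY$ with $H+\ddiv(x_i)\geq0$ for all $i$. The pushforward of $H_\eta$ to $\pp^n_\eta$ is a hyperplane. The pushforward of $F_\eta$ is zero, because $x$ is a chart. So, for every effective $\qq$-divisor $G$ supported on $F$ and all sufficiently divisible $m$,
\begin{equation}\label{eq:generic-bound}
h^0(\cY_\eta,m(H+G)_\eta)\leq\binom{m+n}{n}.
\end{equation}

The divisor $\cB$ is ample over $C$. Since $\cX$ is klt, every component of $S$ has positive coefficient in $\pi^*\cB$. So for small rational $\gamma>0$, the divisor $A=\pi^*\cB-\gamma E$ is ample, is supported on $S+F$, and has positive coefficients along $S$. Choose a rational $\delta>0$ such that $S+\frac12F-\delta A$ has coefficients in $(0,1)$. Then choose a rational $\epsilon>0$ such that $\delta A+\epsilon H$ is ample. Let $A'\sim_\qq\delta A+\epsilon H$ be a general effective divisor with small coefficients, and put
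\[
\Gamma=S+\tfrac12F-\delta A+A',\qquad G=\epsilon^{-1}\left(R+\tfrac12F\right).
\]
After shrinking $C$, the pair $(\cY,\Gamma)$ is klt and snc over $C$. The divisor $\Gamma$ is big over $C$, and
\[
K_\cY+\Gamma\sim_\qq\epsilon(H+G).
\]
By the invariance of log plurigenera, the bound \eqref{eq:generic-bound} for this $G$ also holds on $\cY_0$.

Apply Lemma~\ref{lem:criterion} to the sections $1,\bar x_1,\dots,\bar x_n$ of $H_0$. Every prime divisor of $\Gm^n$ appears on $\cY_0$ and is not a component of $\supp G_0=F_0$. It is not a component of $S_0$ either, since it is not an lc place. All $\pi_0$-exceptional divisors lie in $S_0+F_0$, so it appears on $\cX_0$. Thus $\bar x$ is a chart.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $U$ be the set of points whose log fibers are of cluster type. We first show that if an irreducible closed subset $W\subseteq T$ contains a point $t_0\in U$, then $U$ contains a dense open subset of $W$. We may assume that $\dim W>0$. Choose an irreducible curve in $W$ through $t_0$ and through a very general point of the smooth locus of $W$. Let $C$ be its normalization. By Theorem~\ref{thm:deform} and Lemma~\ref{lem:spread}, all but finitely many points of $C$ map to $U$. All but countably many map to very general points of $W$. So Lemma~\ref{lem:spread} applies over the smooth locus of $W$ and proves the assertion.

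Now let $W$ be an irreducible component of the closure of $T\setminus U$. Then $W\setminus U$ is dense in $W$, so $W$ does not meet $U$. Hence $U$ is open.

Finally, assume that $\Delta=0$, that the fibers are Fano, and that $U$ is nonempty. We may assume that $\dim T>0$. Any $t\in T$ lies on an irreducible curve that meets $U$. Apply Lemma~\ref{lem:spread} and Theorem~\ref{thm:specialize} over its normalization to get $t\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (1) is contained in case (3). The hypotheses pass to subvarieties of $T$. By Noetherian induction and Chevalley's theorem, we may therefore replace $T$ by any variety that is \'etale over it. In particular, we may assume that $T$ is smooth and affine.

The geometric generic fiber is identified with a very general fiber. In case (2), its canonical divisor is thus $\qq$-Cartier. After shrinking $T$, the divisor $K_{\cX/T}$ is $\qq$-Cartier, and we put $\Delta=0$. In case (3), the geometric generic fiber carries a klt log Calabi--Yau boundary. After an \'etale base change, this spreads out to a divisor $\Delta$ with $K_{\cX/T}+\Delta\sim_\qq0$. We shrink $T$ so that $(\cX,\Delta)$ has a simultaneous log resolution. In both cases, $(\cX,\Delta)\to T$ is now a family of klt pairs with $-(K_{\cX_t}+\Delta_t)$ nef for every $t$.

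Let $\mathcal F=\cO_\cX(-K_{\cX/T})$. Taking the dual of a coherent sheaf commutes with restriction to general fibers. So after shrinking $T$, each $\mathcal F|_{\cX_t}$ is reflexive, and hence equals $\cO_{\cX_t}(-K_{\cX_t})$. We may also assume that $\mathcal F$ is flat over $T$, and that its pushforward is free of rank $r$ and commutes with base change. If $r=0$, then $T_{\rm cluster}$ is empty.

Otherwise, $P=T\times\pp^{r-1}$ parametrizes the pairs $(t,B)$ with $B\in|-K_{\cX_t}|$. The universal divisor $\cB$ is an anticanonical boundary on $\cX_P\to P$. Stratify $P$ by finitely many smooth locally closed subvarieties, over each of which $(\cX_P,\Delta_P+\cB)$ has a simultaneous log resolution. By Theorem~\ref{thm:pairs}, the locus of cluster type pairs is open in each stratum. So it is constructible in $P$. Its image in $T$ is $T_{\rm cluster}$, which is therefore constructible.
\end{proof}

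\begin{proof}[Proof of Corollary~\ref{cor:bab}]
The $n$-dimensional $\epsilon$-lc Fano varieties are bounded \cite[Theorem 1.1]{Bir21}. So they occur among the fibers of finitely many families of varieties, and there is an $m>0$ such that $mK_X$ is Cartier for all of them \cite[Lemma 2.24]{Bir19}. Stratify the bases so that they are smooth and $\cO_\cX(mK_{\cX/T})$ is flat with reflexive restrictions to the fibers. The locus where $-mK_{\cX_t}$ is Cartier and ample is then open. On a stratum of this locus with a simultaneous log resolution, either all fibers are $\epsilon$-lc or none is. We thus obtain finitely many families whose fibers are exactly the $n$-dimensional $\epsilon$-lc Fano varieties. By Theorem~\ref{thm:main}, the cluster type locus of each is a finite union of locally closed subvarieties. Restrict the families to these subvarieties.
\end{proof}

\section{Examples and questions}\label{sec:examples}

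The first example shows that ``constructible'' cannot be replaced by ``open'' in Theorem~\ref{thm:main}, even for smooth Fano fibers. In particular, the openness proposed in \cite[Problem 9.5]{Mor26} does not hold. The locus need not be closed either, as del Pezzo surfaces of degree one show (see \cite[Section 1]{AFMY26}).

\begin{example}\label{ex:not-open}
Take coordinates $x_0,\dots,x_3$ on $\pp^3$ and $y_1,y_2,y_3$ on $\pp^2$. Let $q$ be a general form of bidegree $(2,2)$ that does not involve $x_0$, and put
\[
\ell=x_1y_1y_2+x_2(y_1^2+y_2^2)+x_3y_3^2,\qquad X=\{x_0\ell+q=0\}\subset\pp^3\times\pp^2.
\]
By Bertini's theorem, $X$ is smooth away from $\{x_1=x_2=x_3=0\}$. It is smooth along this locus because the three conics in $\ell$ have no common zero. So $X$ is a smooth Fano fourfold.

Set $x_3=y_3=1$. Where $\ell x_2y_1y_2\neq0$, we can solve for $x_1$ and then for $x_0$. So $(\ell,x_2,y_1,y_2)$ identifies this open subset of $X$ with $\Gm^4$. The standard form of this torus is $\rho/x_2$, where
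\[
\rho=\frac{dx_1\wedge dx_2\wedge dy_1\wedge dy_2}{\ell}.
\]
The form $\rho$ is a Poincar\'e residue, with divisor $-2\{x_3=0\}-\{y_3=0\}$. Hence $\ddiv(\rho/x_2)=-\{x_2x_3y_3=0\}$, and $X$ is of cluster type. However, a very general hypersurface of bidegree $(2,2)$ in $\pp^3\times\pp^2$ is not stably rational \cite{HPT18}, so it is not of cluster type.
\end{example}

The second example shows that the nefness assumption cannot be dropped from Proposition~\ref{prop:lifting}, even when all fibers are smooth and toric.

\begin{example}\label{ex:not-nef}
Let $\mathcal E$ be a vector bundle on $\pp^1\times\mathbb A^1$ with $\mathcal E_t\simeq\cO^{\oplus3}$ for $t\neq0$ and $\mathcal E_0\simeq\cO(1)\oplus\cO\oplus\cO(-1)$. Let $\cX=\pp(\mathcal E)\to\mathbb A^1$, and let $H$ be the tautological divisor. The base locus of $|H_0|$ is the curve given by the quotient $\cO(-1)$, so $H_0$ is movable. It is big because $\mathcal E_0$ has an ample summand. For $t\neq0$, the divisor $H_t$ is pulled back along $\pp^1\times\pp^2\to\pp^2$, so it is not big. Hence, for large $m$, some sections of $mH_0$ do not lift. Here $-K_{\cX_0}$ has degree $-1$ on the base curve of $|H_0|$.
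\end{example}

Our argument therefore does not extend to arbitrary families, and we leave the following question open.

\begin{question}\label{q:general}
Is $T_{\rm cluster}$ constructible for every family of normal projective varieties?
\end{question}

\end{document}
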